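\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,mathrsfs,fullpage}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\QED}{\hfill$\blacksquare$\medskip\par}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Y}{\mathbb Y}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathscr E}
\newcommand{\HH}{\mathscr H}
\newcommand{\K}{\mathscr K}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The Andreev--Lifshitz equations of a supersolid as the hydrodynamic limit of the nonlocal Gross--Pitaevskii equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A supersolid is a crystal that also carries a superfluid flow. We prove that its zero temperature macroscopic equations, proposed by Andreev and Lifshitz in 1969, are the hydrodynamic limit of the nonlocal Gross--Pitaevskii equation. In any dimension, every smooth solution of the nonlinear limit system with values in a family of energetically stable crystals is followed by well-prepared microscopic solutions on its whole time interval. No analyticity is required. The microscopic data may be perturbed by any function of small $H^1$ norm, with a threshold independent of the size of the system. The proof uses a modulated energy written in a deformed frame, which is readjusted at each unit of microscopic time. We verify the stability assumption for certain nonnegative radial potentials in dimensions one, two and three.
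\end{abstract}

\noindent{\small{\bf Math.~Subject Classification.} 35Q55, 35B27, 35Q35, 82D50.}

\section{Introduction}

{\bf The microscopic model.}
We consider a Bose--Einstein condensate whose wave function solves
\begin{equation}\label{GP}
i\partial_t\psi=-\tfrac12\Delta\psi+(w*|\psi|^2)\psi .
\end{equation}
The potential $w$ is a fixed real, even Schwartz function on $\R^d$, $d\ge1$. The equation is set on the large torus $\T_\eps=\eps^{-1}\T$, where $\T$ is a fixed flat torus and $1/\eps$ is an integer. The density $|\psi|^2$ is of order one.

\medskip\noindent{\bf Physical background.}
When $\widehat w$ is sufficiently negative somewhere, the uniform state is unstable and the condensate may form a periodic pattern. This was observed by Gross \cite{Gross}, and \eqref{GP} has become a standard model of a supersolid \cite{PR}. Such a state has two velocities, that of the lattice and that of the superfluid. Andreev and Lifshitz \cite{AL} proposed equations for them, which couple superfluid hydrodynamics to elasticity. Son \cite{Son} gave their zero temperature Lagrangian form. Josserand, Pomeau and Rica \cite{JPR} obtained equations of this type from \eqref{GP} by formal homogenization, and the resulting sound speeds have been checked numerically \cite{RHL}. The mathematical results we know of are static: they concern rotational inertia \cite{ABJ} and ground states at positive density \cite{LN}. To our knowledge, the dynamical equations have not been derived rigorously.

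\medskip\noindent{\bf Hydrodynamic regime.}
We study \eqref{GP} in the slow variables $(\tau,y)=(\eps t,\eps x)$. Without crystalline order, defocusing Schr\"odinger equations lead in this regime to the compressible Euler system \cite{Grenier}. For a crystal, the question is the validity of Whitham's modulation equations \cite{Whitham} for a wave with $1+d$ phases. For Schr\"odinger equations, validity was proved in \cite{DS,BKS,BKZ} for modulations of plane waves in one dimension. These waves have constant modulus, so that a gauge transformation removes the oscillations. For general periodic waves in one dimension, the modulation equations have been related to spectral stability \cite{BNR}. Recently, Bukieda and de Rijk \cite{BdR} proved nonlinear stability of periodic Korteweg--de Vries waves under localized perturbations, up to a modulation. In our problem the density oscillates in all $d$ directions, and the parameters of the wave vary by an amount independent of $\eps$.

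\medskip\noindent{\bf Crystals and their pressure.}
Let $\Y=\R^d/\mathbb Z^d$ and $q=(\omega,\Omega,k,A)\in\R\times\R^d\times\R^d\times GL_d(\R)$. The function
\[
e^{i(k\cdot x-\omega t)}U(Ax-\Omega t),\qquad U\in C^\infty(\Y;\mathbb C),
\]
solves \eqref{GP} if and only if $U$ is a critical point of
\[
\K(q,U)=\int_\Y\Big[\tfrac12|(A^T\nabla+ik)U|^2-\omega|U|^2-\Omega\cdot\Im(\bar U\nabla U)
+\tfrac12|U|^2\int_{\R^d} w(h)|U(z-Ah)|^2dh\Big]dz .
\]
We then call $(q,U)$ a \emph{crystal}. For a smooth family of crystals $(q,U_q)$, the pressure is $P(q)=-\K(q,U_q)$. The functional $\K$ depends on $q$ only through $A$ and
\[
\mu=\omega-\tfrac12|v_s|^2,\qquad u=v-v_s,\qquad\text{where } v_s=k,\quad v=A^{-1}\Omega .
\]
Since $U_q$ is critical, we can write locally $P=p(\mu,u,A)$. Here $v_s$ is the superfluid velocity and $v$ is the lattice velocity.

\medskip\noindent{\bf The limit system: informal statements.}
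The macroscopic unknown is $\Phi=(\theta,X)$, where $\theta$ is the phase and $X$ labels the lattice. It determines the local parameters
\[
q=(-\partial_\tau\theta,\,-\partial_\tau X,\,\nabla\theta,\,\nabla X).
\]
Set $\rho=\partial_\mu p$, $j_0=\partial_up$ and $j=\rho v_s+j_0$. The Andreev--Lifshitz system at zero temperature is
\begin{equation}\label{AL}
\begin{cases}
\partial_\tau\rho+\operatorname{div}j=0,\\
\partial_\tau j+\operatorname{div}\big(v_s\otimes j+j_0\otimes v+p\,\mathbb I-A^T\partial_Ap\big)=0,\\
\partial_\tau v_s+\nabla\big(\mu+\tfrac12|v_s|^2\big)=0,\\
\partial_\tau X+(v\cdot\nabla)X=0,\qquad A=\nabla X .
\end{cases}
\end{equation}
Our results are the following.
\begin{itemize}
\item[a)] Let $\Phi$ be a smooth solution of \eqref{AL} on $[0,T]$ with values among stable crystals. Well-prepared solutions of \eqref{GP} keep the form $e^{i\theta/\eps}U_q(X/\eps)$ until time $T/\eps$, up to a small deformation and a small remainder. Their density and current converge weakly to $\rho$ and $j$ (Theorem~\ref{th1}).
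\item[b)] There are nonnegative radial potentials with stable crystals for $d=1,2,3$. The lattice is triangular for $d=2$ and body-centred cubic for $d=3$ (Theorem~\ref{th2}).
\end{itemize}

The proof of a) is a modulated energy argument in the sense of \cite{Brenier}. The obstacle is that the energy controls only the gradients of the phase and of the lattice displacement. We therefore compare $\psi$ with an approximate solution after a change of phase and of coordinates, using a version of the space-modulated distance of \cite{JNRZ,Rod}. We keep this change fixed during one unit of time and then choose a new one. Each of the two operations alters the modulated energy by $O(\eps)$ times the squared error, so they can be repeated $T/\eps$ times. The displacement itself is penalized with a small weight. This restores coercivity on the largest scales, as the centre of mass term does in the modulated energy of Goudon and Mellet \cite{GM}.

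\medskip\noindent{\bf Outline of the paper.}
Section~\ref{s2} contains the assumptions and the theorems. Section~\ref{s3} studies the limit system and builds approximate solutions. Section~\ref{s4} proves the coercivity inequalities, and Section~\ref{s5} proves Theorem~\ref{th1}. The examples are constructed in Appendix~\ref{app}.

\section{Preliminaries and Main Results}\label{s2}

\subsection{Notation and Stability Assumptions}
We write $\langle f,g\rangle=\Re\int\bar fg$, and $\|\cdot\|_2$ for the $L^2$ norm. Norms on $\T_\eps$ are \emph{not} divided by the volume. In double integrals on $\T_\eps$, the first variable runs over the torus and the second over $\R^d$. Vectors of $\R^{1+d}$ are written $\beta=(\beta_0,\beta')$.

Equation \eqref{GP} is globally well posed in $H^n(\T_\eps)$ for every $n\ge0$, because the conserved mass bounds all derivatives of $w*|\psi|^2$. Its $H^1$ solutions are limits of smooth ones in $C([0,t];H^1)$.

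Given a crystal, set $\nu=\omega-k\cdot v$ and $\phi(x)=e^{ik\cdot x}U(Ax)$. The corresponding solution is $e^{-i\nu t}\phi(x-vt)$. Define
\[
Lr=-\tfrac12\Delta r+iv\cdot\nabla r-\nu r+(w*|\phi|^2)r+2\big(w*\Re(\bar\phi r)\big)\phi,
\qquad R_\phi\beta=-i\beta_0\phi+\beta'\cdot\nabla\phi .
\]
On functions $e^{ik\cdot x}Z(Ax)$, the operator $L$ induces an elliptic operator $L_{\rm per}$ acting on $Z:\Y\to\mathbb C$. It is half the Hessian of $\K(q,\cdot)$. We call the crystal \emph{stable} if:
\begin{itemize}
\item[{\bf(H1)}] The functions $iU,\partial_1U,\dots,\partial_dU$ form a basis over $\R$ of $\ker L_{\rm per}$.
\item[{\bf(H2)}] There is $c>0$ such that, for all $r\in H^1(\R^d)$,
\[
\langle Lr,r\rangle\ge c\inf_{\beta\in H^1(\R^d;\R^{1+d})}\big(\|\nabla\beta\|_2^2+\|r-R_\phi\beta\|_{H^1}^2\big).
\]
\end{itemize}
In words, the only soft modes are slow variations of the phase and of the position, and these have positive stiffness. Applying (H2) to truncations of periodic functions gives $L_{\rm per}\ge0$.

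A \emph{stable family} is a smooth map $q\mapsto U_q$, defined on an open set $\mathcal O$, such that each $(q,U_q)$ is a stable crystal and $c$ is locally uniform.

\begin{proposition}\label{open}
Every stable crystal belongs to a stable family.
\end{proposition}

Given a stable family, a \emph{smooth solution} is a $C^\infty$ map $\Phi:[0,T]\times\T\to(\R/2\pi\mathbb Z)\times\Y$ such that $q(\tau,y)\in\mathcal O$ everywhere and \eqref{AL} holds.

\subsection{The Distance}
For a smooth $\alpha:\T_\eps\to\R^{1+d}$ with $\|\nabla\alpha\|_\infty\le\frac12$, let
\[
\kappa(x)=x+\alpha'(x),\qquad T_\alpha\psi=e^{-i\alpha_0}\,\psi\circ\kappa .
\]
To first order in $\alpha$, $T_\alpha\psi=\psi+R_\psi\alpha$. With $\|f\|_{\mathcal X}=\|f\|_{H^1}+\|f\|_{W^{1,\infty}}$, we set
\[
|\alpha,s|^2=\|\nabla\alpha\|_2^2+\|s\|_{H^1}^2,\qquad
\|(\alpha,s)\|=\|\nabla\alpha\|_{\mathcal X}+\eps\|\alpha\|_2+\|s\|_{H^1},
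\]
\[
\operatorname{dist}(\psi,\tilde\psi)=\inf_\alpha\|(\alpha,T_\alpha\psi-\tilde\psi)\| .
\]
This quantity is at most $\|\psi-\tilde\psi\|_{H^1}$, and it is Lipschitz in $\psi\in H^1$.

\subsection{Limit $\eps\to0$: Main Theorems}

\begin{theo}\label{th1}
Let $\Phi$ be a smooth solution on $[0,T]$ for a stable family, and let $m>1+d/2$ be an integer. There are smooth correctors $\Phi_n(\tau,y)$, $W_n(\tau,y,z)$, $1\le n<m$, with $\Phi_n(0,\cdot)=0$, and constants $\eps_*,\eta_*,C>0$ with the following property. Set
\[
(\theta^\eps,X^\eps)=\Phi+\sum_n\eps^n\Phi_n,\qquad W^\eps=U_q+\sum_n\eps^nW_n,
\]
\begin{equation}\label{psia}
\psi_a(t,x)=e^{i\theta^\eps(\tau,y)/\eps}\,W^\eps\big(\tau,y,X^\eps(\tau,y)/\eps\big),\qquad(\tau,y)=(\eps t,\eps x).
\end{equation}
Let $\eps\le\eps_*$, and let $\psi$ be an $H^1$ solution of \eqref{GP} with $D_0:=\operatorname{dist}(\psi(0),\psi_a(0))\le\eta_*$. Then:
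\begin{itemize}
\item[(i)] $\displaystyle D:=\sup_{0\le t\le T/\eps}\operatorname{dist}(\psi(t),\psi_a(t))\le C\big(D_0+\eps^{m-1-d/2}\big)$.
\item[(ii)] Let $\rho_\psi=|\psi|^2$ and $j_\psi=\Im(\bar\psi\nabla\psi)$. For all $f\in C^\infty(\T)$ and $\tau\in[0,T]$,
\[
\Big|\int_\T f(y)\Big[(\rho_\psi,j_\psi)\big(\tfrac\tau\eps,\tfrac y\eps\big)-(\rho,j)(\tau,y)\Big]dy\Big|\le C_f\big(\eps+\eps^{d/2}D\big).
\]
\end{itemize}
\end{theo}

The corrector $W_n$ contributes $O(\eps^{n-d/2})$ to the $H^1$ norm. For $d=1$ the theorem therefore applies to the uncorrected data $e^{i\theta/\eps}U_q(X/\eps)$. For $d=2,3$ the data need only contain $W_1$.

For a crystal at rest ($k=\Omega=0$), the superfluid density is the matrix $\rho_s=\rho\,\mathbb I-\partial_u^2p$.

\begin{theo}\label{th2}
Let $d\in\{1,2,3\}$. There is a radial Schwartz function $w\ge0$ for which \eqref{GP} has a stable crystal at rest, with $U>0$ and $0<\rho_s<\rho\,\mathbb I$. Its lattice is triangular if $d=2$ and body-centred cubic if $d=3$.
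\end{theo}

Together with Proposition~\ref{open} and the local existence discussed in Section~\ref{s32}, this makes Theorem~\ref{th1} unconditional for these potentials. We point out three limitations.
\begin{itemize}
\item For a prescribed $w$, (H1) and (H2) are spectral conditions that must be checked.
\item Contact, dipolar and discontinuous interactions are not covered.
\item The smallness of $D_0$ concerns the total size of the perturbation, not its size per unit volume. Data with dislocations are not treated.
\end{itemize}

\section{The Asymptotic System}\label{s3}

\subsection{Lagrangian Form}
Write $\partial_0=\partial_\tau$ and regard $P$ as a function of $\partial_0\Phi,\dots,\partial_d\Phi$. Then \eqref{AL} is equivalent to
\begin{equation}\label{EL}
\sum_{l=0}^d\partial_l\frac{\partial P}{\partial(\partial_l\Phi)}=0 .
\end{equation}
Indeed, the last two equations of \eqref{AL} follow from the definition of $q$. The chain rule gives
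\[
\partial_\omega P=\rho,\qquad \partial_kP=-j,\qquad A^T\partial_\Omega P=j_0,\qquad A^T\partial_AP=A^T\partial_Ap-j_0\otimes v .
\]
Hence the $\theta$ component of \eqref{EL} is the continuity equation. The scalar product of \eqref{EL} with $-\partial_i\Phi$ is the $i$th momentum equation. These combinations are equivalent to \eqref{EL} because $A$ is invertible. Finally $\partial_qP=-\partial_q\K$, so that
\begin{equation}\label{means}
\rho=\int_\Y|U_q|^2,\qquad j=\int_\Y\Im\big(\bar U_q(A^T\nabla+ik)U_q\big).
\end{equation}

\subsection{Hyperbolicity}\label{s32}
For a variation $\beta$ of $\Phi$, set $\lambda=\partial_\tau\beta+(v\cdot\nabla)\beta$. We write the Hessian of $P$ as
\[
P''=M(\lambda,\lambda)+2N(\lambda,\nabla\beta)-S(\nabla\beta,\nabla\beta).
\]
The next statement is proved in Section~\ref{s42}.

\begin{proposition}\label{hyp}
In a stable family, $M$ is positive definite and $S(b\otimes\xi,b\otimes\xi)\ge c|b|^2|\xi|^2$ for all $b\in\R^{1+d}$, $\xi\in\R^d$.
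\end{proposition}

In coordinates following the flow of $v$, the linearization of \eqref{EL} is thus a symmetric second order hyperbolic system of the type treated in \cite{HKM}. Its energy $\int M(\lambda,\lambda)+S(\nabla\beta,\nabla\beta)+C|\beta|^2$ is coercive by G\aa rding's inequality. With smooth data and source, it has a smooth solution on all of $[0,T]\times\T$. In coordinates following the initial velocity, the same theory gives local existence for \eqref{EL} itself, for smooth Cauchy data with $q\in\mathcal O$.

\subsection{Approximate Solutions}

\begin{proposition}\label{wkb}
The correctors can be chosen so that
\[
\mathrm{Res}:=\partial_t\psi_a-\tfrac i2\Delta\psi_a+i(w*|\psi_a|^2)\psi_a
\]
satisfies $\|\mathrm{Res}(t)\|_{W^{1,\infty}}\le C\eps^m$ for $0\le t\le T/\eps$.
\end{proposition}

\noindent{\bf Proof.}
We use Whitham's two-scale action \cite{Whitham}. For arbitrary $\Phi(\tau,y)$ and $W(\tau,y,z)$, let
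\[
\mathcal D_l=i\partial_l\theta+\partial_lX\cdot\nabla_z+\eps\partial_l,\qquad
\mathcal V=\int w(h)\,|W|^2\Big(\tau,\,y-\eps h,\,z-\int_0^1\nabla X(\tau,y-\sigma\eps h)h\,d\sigma\Big)dh,
\]
\[
\mathcal S=i\mathcal D_0W+\tfrac12\sum_{l\ge1}\mathcal D_l^2W-\mathcal VW .
\]
The residual of $e^{i\theta/\eps}W(\tau,y,X/\eps)$ is exactly $-ie^{i\theta/\eps}\mathcal S(\tau,y,X/\eps)$. Consider
\[
\mathcal A=-\iiint\Big[\Im(\bar W\mathcal D_0W)+\tfrac12\sum_{l\ge1}|\mathcal D_lW|^2+\tfrac12\mathcal V|W|^2\Big]dz\,dy\,d\tau .
\]
Its variational derivative in $W$ is $2\mathcal S$. Let $\mathcal T(\tau,y)\in\R^{1+d}$ be its variational derivative in $\Phi$. Both are smooth in $\eps$ up to $\eps=0$.

The action is invariant under $(\Phi,W)\mapsto(\Phi+\eps\beta,\,e^{-i\beta_0}W(\tau,y,z-\beta'))$ for any $\beta(\tau,y)$. Differentiating this invariance gives, at each $(\tau,y)$ and for all $\beta\in\R^{1+d}$,
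\begin{equation}\label{noether}
2\langle\mathcal S,\,i\beta_0W+\beta'\cdot\nabla_zW\rangle_{L^2(\Y)}=\eps\,\mathcal T\cdot\beta .
\end{equation}
At $\eps=0$ we have $\mathcal A=-\iint\K(q,W)$. So for $\eps=0$ and $W=U_q$, we have $\mathcal S=0$ and $\partial_W\mathcal S=-L_{\rm per}$, and $-\mathcal T$ is the left side of \eqref{EL}. The given solution, with $W=U_q$, therefore satisfies $\mathcal S,\mathcal T=O(\eps)$.

Suppose that $\mathcal S=\eps^n\mathcal S_n+O(\eps^{n+1})$ and $\mathcal T=O(\eps^n)$ in $C^\infty$, for some $n\ge1$. By \eqref{noether} and (H1), $\mathcal S_n$ is orthogonal to $\ker L_{\rm per}$. This kernel has constant dimension, so $L_{\rm per}^{-1}\mathcal S_n$ is smooth. Adding $\eps^nL_{\rm per}^{-1}\mathcal S_n$ to $W$ gives $\mathcal S=O(\eps^{n+1})$ and $\mathcal T=\eps^n\mathcal T_n+O(\eps^{n+1})$ for some $\mathcal T_n$.

Next add $\eps^n\Phi_n$ to $\Phi$, and add to $W$ the corresponding first variation of $U_q$. This preserves $\mathcal S=O(\eps^{n+1})$. It subtracts from $\mathcal T_n$ the linearization of \eqref{EL} applied to $\Phi_n$. By Section~\ref{s32} we can choose $\Phi_n$, with zero Cauchy data, so that $\mathcal T=O(\eps^{n+1})$. We conclude by induction.
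\QED

From now on $b_\eps=\eps^{m-1-d/2}$, so that
\begin{equation}\label{res}
\|\mathrm{Res}(t)\|_{H^1}\le C\eps\, b_\eps .
\end{equation}
All derivatives of $\psi_a$ in $(t,x)$ are bounded uniformly in $\eps$.

\section{Coercivity Inequalities}\label{s4}

\subsection{The Energy in a Deformed Frame}
Let $\nu(x)$ and $v(x)$ be given. Set $F=\nabla\kappa$, $J=\det F$ and $D_\alpha\varphi=F^{-T}(\nabla\varphi+i\varphi\nabla\alpha_0)$, and define
\begin{align*}
\HH(\alpha,\varphi)={}&\int J\Big[\tfrac12|D_\alpha\varphi|^2-\nu|\varphi|^2-v\cdot\Im(\bar\varphi D_\alpha\varphi)\Big]dx\\
&+\tfrac12\iint w\big(\kappa(x)-\kappa(x')\big)(J|\varphi|^2)(x)\,(J|\varphi|^2)(x')\,dx\,dx' .
\end{align*}
Let $H(\psi)=\frac12\int|\nabla\psi|^2+\frac12\int(w*\rho_\psi)\rho_\psi$ be the conserved energy. A change of variables gives
\begin{equation}\label{euler}
\HH(\alpha,T_\alpha\psi)=H(\psi)-\int(\nu\circ\kappa^{-1})\,\rho_\psi-\int(v\circ\kappa^{-1})\cdot j_\psi .
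\end{equation}

Several functionals below have the same structure as $\HH$. We say that $\mathscr F(\alpha,s)$ has \emph{size} $B$ if it is the sum of the following two terms.
\begin{itemize}
\item The integral of a polynomial of degree at most two in $(s,\nabla s)$, with coefficients depending on $x,\nabla\alpha,\nabla^2\alpha$.
\item The double integral of a polynomial of degree at most two in each of $s(x)$ and $s(x')$, with coefficients depending on $x,x',\nabla\alpha(x),\nabla\alpha(x')$ and $\alpha'(x)-\alpha'(x')$.
\end{itemize}
Polynomials are taken in the real and imaginary parts. When $\|\nabla\alpha\|_{W^{1,\infty}}\le\frac12$, the coefficients and their first three derivatives in the $\alpha$ variables must be bounded by $B$ in the first term, and by $B(1+|x-x'|)^{-d-4}$ in the second.

\begin{lemma}\label{taylor}
If $\mathscr F$ has size $B$, its second and third differentials are bounded by $CB$ on the ball $\|(\alpha,s)\|\le\frac12$, uniformly in $\eps$. If $\nabla^2\alpha$ does not occur, its Hessian at the origin is bounded by $CB|\alpha,s|^2$.
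\end{lemma}

\noindent{\bf Proof.}
Write each increment of $\alpha'(x)-\alpha'(x')$ as the integral of a gradient along $[x',x]$. Every term is then a product of at least two factors in $L^2$, with a bounded coefficient or a kernel bounded by $B(1+|x-x'|)^{-d-1}$. The factors coming from $\alpha$ are also in $L^\infty$. At most two factors come from $s$ at each point. H\"older's and Young's inequalities give the bounds.
\QED

For a background $\phi$ with bounded derivatives, $\HH(\alpha,\phi+s)$ has size $C$. We denote by $Q(\alpha,s)$ the integral of the quadratic term in the Taylor expansion of its integrands. This makes sense on $\R^d$ as well as on $\T_\eps$, and $|Q(\alpha,s)|\le C|\alpha,s|^2$.

\subsection{Exact Crystals}\label{s42}
Here the background is a crystal on $\R^d$, with its constants $\nu$ and $v$. We write $Q_q$ for $Q$.

\begin{lemma}\label{frozen}
For any crystal and $\alpha,s\in H^1(\R^d)$, we have $Q_q(\alpha,s)=\langle Lr,r\rangle$ with $r=s-R_\phi\alpha$. If the crystal is stable, there is $\delta\in H^1(\R^d;\R^{1+d})$ such that
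\[
|\alpha+\delta,\,s+R_\phi\delta|^2\le C\,Q_q(\alpha,s),\qquad \|\delta\|_{H^1}\le C|\alpha,s| .
\]
\end{lemma}

\noindent{\bf Proof.}
By density, it suffices to prove the identity for $\alpha,s\in C_c^\infty$. Then $T_{\sigma\alpha}^{-1}(\phi+\sigma s)=\phi+\sigma r+O(\sigma^2)$ is a compactly supported perturbation of $\phi$, and $\phi$ is a critical point of $\HH(0,\cdot)$. By \eqref{euler},
\[
\HH(\sigma\alpha,\phi+\sigma s)-\HH(0,\phi)=\sigma^2\langle Lr,r\rangle+O(\sigma^3),
\]
where the difference is taken under the integral signs. This proves the identity.

Poincar\'e's inequality on each cell and (H1) give $\|\beta\|_2\le C(\|\nabla\beta\|_2+\|R_\phi\beta\|_2)$. Hence the infimum in (H2) is attained at some $\beta$. The choice $\delta=-\alpha-\beta$ gives the first bound. It follows that $\|\nabla\delta\|_2+\|R_\phi\delta\|_2\le C|\alpha,s|$, which gives the second.
\QED

\noindent{\bf Proof of Proposition~\ref{open}.}
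Let $(q_0,U_0)$ be stable and $\mathcal Z=\ker L_{\rm per}$. By the implicit function theorem and elliptic regularity, for $q$ near $q_0$ there is a smooth $U_q\in U_0+\mathcal Z^\perp$ with $\partial_U\K(q,U_q)\in\mathcal Z$. By the symmetries of $\K$, this gradient is orthogonal to $iU_q$ and to the $\partial_lU_q$. Their span is close to $\mathcal Z$, so the gradient vanishes. Condition (H1) persists because the dimension of the kernel cannot increase.

A linear change of variables and multiplication by a plane wave bring $(k,A)$ back to $(k_0,A_0)$. After this identification, $Q_q-Q_{q_0}=o(1)|\alpha,s|^2$ as $q\to q_0$, and $R_{\phi_q}\to R_{\phi_{q_0}}$ as operators on $H^1$. Given $r$, choose $(\alpha,s)$ with $s-R_{\phi_q}\alpha=r$ and $|\alpha,s|$ minimal. With $\delta$ given by Lemma~\ref{frozen} at $q_0$,
\[
|\alpha,s|^2\le|\alpha+\delta,s+R_{\phi_q}\delta|^2\le C\,Q_q(\alpha,s)+o(1)|\alpha,s|^2 .
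\]
This is (H2), uniformly near $q_0$.
\QED

\noindent{\bf Proof of Proposition~\ref{hyp}.}
Let $\dot U$ be the derivative of $U_q$ along a line $q_\sigma=q+\sigma\dot q$. Since $U$ is critical, $-P''$ is the second derivative at $\sigma=0$ of $\K(q_\sigma,U+\sigma\dot U+O(\sigma^2))$.

If only $(\omega,\Omega)$ varies, then $L_{\rm per}\dot U=\dot\omega U-i\dot\Omega\cdot\nabla U$, which is nonzero by (H1). As $\K$ is affine in $(\omega,\Omega)$, we obtain $M=2\langle L_{\rm per}\dot U,\dot U\rangle>0$.

Now take $\lambda=0$ and $\nabla\beta=b\otimes\xi$. Then $k_\sigma=k+\sigma b_0\xi$ and $A_\sigma=A+\sigma b'\otimes\xi$, while $\nu$ and $v$ are constant along the line. Put
\[
a'=-A^{-1}b',\quad a_0=b_0+k\cdot a',\quad\gamma=-\xi\cdot a',\quad\tilde\sigma=\frac\sigma{1+\sigma\gamma},\quad s_\xi=e^{ik\cdot x}\dot U(Ax).
\]
For $\alpha=\tilde\sigma(\xi\cdot x)a$, one checks that $J=(1+\sigma\gamma)^{-1}$ and
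\[
T_\alpha\big[e^{ik_\sigma\cdot x}(U+\tilde\sigma\dot U)(A_\sigma x)\big]=\phi+\tilde\sigma s_\xi .
\]
Let $g(\tilde\sigma)$ be the value per unit volume of $\HH(\alpha,\phi+\tilde\sigma s_\xi)$. Then $\K(q_\sigma,U+\tilde\sigma\dot U)=(1+\sigma\gamma)g(\tilde\sigma)$, whose second derivative at $\sigma=0$ is $g''(0)$. Thus $S(b\otimes\xi,b\otimes\xi)$ is twice the value per unit volume of $Q_q((\xi\cdot x)a,s_\xi)$.

Note that $s_\xi$ is linear in $\xi$. Given $f\in C_c^\infty(\R^d)$, let $\alpha=\ell f(x/\ell)a$ and $s=\sum_l(\partial_lf)(x/\ell)s_{e_l}$. Periodic averaging gives
\[
\ell^{-d}Q_q(\alpha,s)\to\tfrac12\int S(b\otimes\nabla f,b\otimes\nabla f)\qquad(\ell\to\infty).
\]
The function $\delta$ of Lemma~\ref{frozen} satisfies $\|\delta\|_2\le C\ell^{d/2}$. Hence
\[
C\,Q_q(\alpha,s)\ge\|\nabla\alpha\|_2^2-2\|\Delta\alpha\|_2\|\delta\|_2\ge\ell^d\big(|a|^2\|\nabla f\|_2^2-O(1/\ell)\big).
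\]
Since $|a|\ge c|b|$ and $f$ is arbitrary, the bound on $S$ follows by Fourier transform.
\QED

\subsection{Modulated Crystals}
From now on the background is $\psi_a(t)$ on $\T_\eps$. The functions $\nu$ and $v$ are those of $q(\eps t,\eps x)$, and $R=R_{\psi_a}$. We set $\|\delta\|_{\mathcal Y}=\|\delta\|_2+\|\delta\|_\infty+\|\nabla\delta\|_{\mathcal X}$.

\begin{proposition}\label{garding}
There is $C_0$ such that the following holds for each $\eta\in(0,1)$, all $\eps\le\eps_\eta$ and all $t\le T/\eps$. For every smooth $(\alpha,s)$ there is a smooth $\delta$ with $\|\delta\|_{\mathcal Y}\le C_\eta\|(\alpha,s)\|$ and
\[
\|\nabla(\alpha+\delta)\|_{\mathcal X}^2+\|s+R\delta\|_{H^1}^2\le C_0\,Q(\alpha,s)+\eta|\alpha,s|^2+C_\eta\eps^2\|\alpha\|_2^2 .
\]
\end{proposition}

\noindent{\bf Proof.}
Fix a small $\ell>0$, and take $\eps$ small depending on $\ell$. Constants $C$ do not depend on $\ell$.

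\emph{Localization.} Take a smooth partition $\sum\chi_i^2=1$ on $\T$, with supports in balls of radius $\ell$ centred at points $y_i$. Regard the $\chi_i$ as functions of $x=y/\eps$, so that $|\nabla\chi_i|\le C_\ell\eps$. Each term of $Q$ is bilinear in the values of $(\nabla\alpha,s,\nabla s)$ at two points $x_1,x_2$ of a segment $[x,x']$. Either these points coincide, or the kernel decays rapidly in $x-x'$. Moreover $\sum\chi_i(x_1)\chi_i(x_2)=1+O(C_\ell\eps|x-x'|)$. The product rule therefore gives
\begin{align*}
\sum_iQ(\chi_i\alpha,\chi_is)&\le Q(\alpha,s)+\ell|\alpha,s|^2+C_\ell\eps^2\|\alpha\|_2^2,\\
\Gamma^2:=\sum_i|\chi_i\alpha,\chi_is|^2&\le2|\alpha,s|^2+C_\ell\eps^2\|\alpha\|_2^2 .
\end{align*}

\emph{Freezing the coefficients.} Let $q_i=q(\eps t,y_i)$, with crystal $\phi_i$. On the ball $B_i$ of centre $y_i/\eps$ and radius $2\ell/\eps$, lift the phases and set
\[
\Xi_i=A_i^{-1}X^\eps/\eps,\qquad\Theta_i=\theta^\eps/\eps-k_i\cdot\Xi_i .
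\]
Then $\nabla\Xi_i-\mathbb I$, $\nabla\Theta_i$ and $e^{-i\Theta_i}\psi_a-\phi_i\circ\Xi_i$ are $O(\ell)$ in $C^2(B_i)$. In particular $\Xi_i$ is injective. Define $\alpha_i,s_i\in C_c^\infty(\R^d)$ by
\[
\alpha_i\circ\Xi_i=\chi_i\alpha,\qquad e^{i\Theta_i}s_i\circ\Xi_i=\chi_is .
\]
After this change of variables, the local coefficients of $Q$ and $Q_{q_i}$ differ by $O(\ell)$. On $B_i\times B_i$, their kernels differ by $\ell$ times a rapidly decreasing function of $x-x'$. The remaining pairs that contribute are at distance at least $c\ell/\eps$, where the kernels are negligible. Hence
\[
|Q(\chi_i\alpha,\chi_is)-Q_{q_i}(\alpha_i,s_i)|\le C\ell\,|\chi_i\alpha,\chi_is|^2 .
\]

\emph{Gluing.} Let $\delta_i$ be given by Lemma~\ref{frozen} for $(\alpha_i,s_i)$, and put $\tilde\delta=\sum\chi_i\,\delta_i\circ\Xi_i$. Then $\|\tilde\delta\|_{H^1}\le C\Gamma$, and
\[
\alpha+\tilde\delta=\sum_i\chi_i(\alpha_i+\delta_i)\circ\Xi_i,\qquad
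s+R\tilde\delta=\sum_i\chi_ie^{i\Theta_i}(s_i+R_{\phi_i}\delta_i)\circ\Xi_i+O_{H^1}(\ell\Gamma).
\]
It follows that
\begin{align*}
|\alpha+\tilde\delta,s+R\tilde\delta|^2&\le C\sum_iQ_{q_i}(\alpha_i,s_i)+C\ell^2\Gamma^2+C_\ell\eps^2(\|\alpha\|_2^2+\Gamma^2)\\
&\le C\,Q(\alpha,s)+C'\ell|\alpha,s|^2+C_\ell\eps^2\|\alpha\|_2^2 .
\end{align*}

\emph{Smoothing.} Let $\zeta$ be a fixed mollifier of unit width, and define $\delta$ by $\alpha+\delta=\zeta*(\alpha+\tilde\delta)$. Then
\[
\|\nabla(\alpha+\delta)\|_{\mathcal X}+\|\delta-\tilde\delta\|_{H^1}\le C\|\nabla(\alpha+\tilde\delta)\|_2 .
\]
Since $\delta=(\zeta*\alpha-\alpha)+\zeta*\tilde\delta$, we also have $\|\delta\|_{\mathcal Y}\le C(\|\nabla\alpha\|_{\mathcal X}+\Gamma)$. We conclude by taking $\ell$ to be a small multiple of $\eta$.
\QED

\section{The Modulated Energy: Proof of Theorem~\ref{th1}}\label{s5}

\subsection{Modulated Energy Inequalities}
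The modulated energy is
\[
\E(t;\alpha,s)=\HH(\alpha,\psi_a+s)-\HH(0,\psi_a)-\partial_\alpha\HH(0,\psi_a)\alpha-2\langle Z,s\rangle,
\]
where $2Z$ is the gradient of $\HH(0,\cdot)$ at $\psi_a$:
\[
Z=-\tfrac12\Delta\psi_a+(w*|\psi_a|^2)\psi_a-\nu\psi_a+iv\cdot\nabla\psi_a+\tfrac i2(\operatorname{div}v)\psi_a .
\]
The leading term of $Z$ vanishes by the equation of $U_q$. Hence
\begin{equation}\label{small}
\|Z\|_{W^{1,\infty}}+\|\nabla_{t,x}(\nu,v)\|_{W^{1,\infty}}\le C\eps .
\end{equation}
By Lemma~\ref{taylor},
\begin{equation}\label{cubic}
|\E(t;\alpha,s)-Q(\alpha,s)|\le C\|(\alpha,s)\|^3\qquad\text{if }\|(\alpha,s)\|\le\tfrac12 .
\end{equation}
The theorem follows from two estimates, proved in the next two subsections. In both, $\eta_0>0$ is a small constant independent of $\eps$, and times belong to $[0,T/\eps]$.

\begin{proposition}[Fixed frame]\label{fixed}
Let $\psi$ be a smooth solution, let $\alpha$ be independent of time, and set $s(t)=T_\alpha\psi(t)-\psi_a(t)$. If $K:=\|(\alpha,s(t_0))\|+b_\eps\le\eta_0$, then for $t_0\le t\le t_0+1$,
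\[
\|(\alpha,s(t))\|\le C_1K,\qquad|\E(t;\alpha,s(t))-\E(t_0;\alpha,s(t_0))|\le C\eps K^2 .
\]
\end{proposition}

\begin{proposition}[Change of frame]\label{change}
At a fixed time, let $s=T_\alpha\psi-\psi_a$ and $s_\delta=T_{\alpha+\delta}\psi-\psi_a$, with $\psi,\alpha,\delta$ smooth. If $K:=\|(\alpha,s)\|+\|\delta\|_{\mathcal Y}\le\eta_0$, then
\[
\|s_\delta\|_{H^1}\le C\|s+R\delta\|_{H^1}+CK^2,\qquad|\E(t;\alpha+\delta,s_\delta)-\E(t;\alpha,s)|\le C\eps K^2 .
\]
\end{proposition}

\noindent{\bf Proof of Theorem~\ref{th1}.}
By density we may assume that $\psi$ is smooth. We construct frames $\alpha^n$, to be used on $[n,n+1]$. Set
\[
s^n=T_{\alpha^n}\psi(n)-\psi_a(n),\quad K_n=\|(\alpha^n,s^n)\|+b_\eps,\quad e_n=\E(n;\alpha^n,s^n),\quad a_n=\eps\|\alpha^n\|_2 .
\]
Choose $\alpha^0$ with $K_0\le D_0+2b_\eps$. Given $\alpha^n$, let $s=T_{\alpha^n}\psi(n+1)-\psi_a(n+1)$. Let $\delta$ be given by Proposition~\ref{garding} for $(\alpha^n,s)$ at time $n+1$, and put $\alpha^{n+1}=\alpha^n+\delta$.

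Suppose that $K_n$ is small, depending on $\eta$. Propositions~\ref{fixed} and \ref{change} give $\|\delta\|_{\mathcal Y}\le C_\eta K_n$ and
\begin{equation}\label{step}
|e_{n+1}-e_n|+|a_{n+1}^2-a_n^2|\le C_\eta\eps K_n^2 .
\end{equation}
By \eqref{cubic} and Proposition~\ref{fixed}, $Q(\alpha^n,s)\le e_n+C(\eps+K_n)K_n^2$. Propositions~\ref{garding} and \ref{change} then yield
\[
K_{n+1}^2\le C_\eta\big(|e_n|+a_n^2+b_\eps^2\big)+\big(C_2\eta+C_\eta(\eps+K_n)\big)K_n^2,
\]
where $C_2$ does not depend on $\eta$. Fix $\eta$ with $C_2\eta\le\frac14$. There is then $\eta_1>0$ such that the last term is at most $\frac12K_n^2$ whenever $\eps,K_n\le\eta_1$.

Let $Y_n=\max_{l\le n}K_l^2$. We sum \eqref{step}, use $|e_0|+a_0^2+b_\eps^2\le CK_0^2$, and absorb the term $\frac12K_n^2$. As long as $Y_n\le\eta_1^2$, this gives
\[
Y_{n+1}\le CK_0^2+C\eps\sum_{l\le n}Y_l,\qquad\text{hence}\qquad Y_{n+1}\le Ce^{CT}K_0^2 .
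\]
If $\eta_*$ and $\eps_*$ are small, the right side is below $\eta_1^2$, and the induction continues until time $T/\eps$. Proposition~\ref{fixed} covers the noninteger times. This proves (i).

For (ii), take a nearly optimal $\alpha$ and write $\varphi=T_\alpha\psi=\psi_a+s$. Then
\[
\eps^d\int f(\eps x)(\rho_\psi,j_\psi)\,dx=\eps^d\int f(\eps\kappa)\,J\big(|\varphi|^2,\Im(\bar\varphi D_\alpha\varphi)\big)dx .
\]
By Cauchy--Schwarz, replacing $(\alpha,s)$ by $(0,0)$ changes this by at most $C_f\eps^{d/2}\|(\alpha,s)\|$. For $\psi_a$, expand the density and the current in Fourier series in $z$. Since $\nabla X^\eps$ is invertible, one integration by parts shows that the nonzero modes contribute $O(\eps)$. By \eqref{means}, the zero mode is $(\rho,j)+O(\eps)$.
\QED

\subsection{Proof of Proposition~\ref{fixed}}
Let $\varphi=T_\alpha\psi$ and $\mathcal N(t)=\|(\alpha,s(t))\|$, and assume for now that $\mathcal N(t)\le\frac12$. We shall write $d\E/dt$ as a functional $G(\alpha,s)$, and estimate separately its second differential and its affine part.

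For fixed test functions $f$ and $g$, the conservation laws of \eqref{GP} read
\begin{align*}
\frac d{dt}\int f\rho_\psi&=\int\nabla f\cdot j_\psi,\\
\frac d{dt}\int g\cdot j_\psi&=\int\nabla g:\Re(\nabla\bar\psi\otimes\nabla\psi)+\frac14\int\nabla\operatorname{div}g\cdot\nabla\rho_\psi\\
&\quad-\frac12\iint(g(x)-g(x'))\cdot\nabla w(x-x')\rho_\psi(x)\rho_\psi(x').
\end{align*}
Differentiate \eqref{euler} in time. We use these laws with $f=\nu\circ\kappa^{-1}$ and $g=v\circ\kappa^{-1}$, and change variables by $\kappa$. Since $H$ is conserved, every remaining term contains a derivative of $\nu$ or $v$, or the difference $v(x)-v(x')$. By \eqref{small}, $\frac d{dt}\HH(\alpha,\varphi)$ is a functional of $(\alpha,s)$ of size $C\eps$.

Testing \eqref{GP} against $T_\alpha^{-1}(Z/J)$ gives
\begin{equation}\label{weak}
\langle Z,\partial_t\varphi\rangle=-\tfrac12\big\langle JD_\alpha(Z/J),\,iD_\alpha\varphi\big\rangle
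-\Big\langle Z,\,i\varphi\int w(\kappa(\cdot)-\kappa(x'))(J|\varphi|^2)(x')\,dx'\Big\rangle .
\end{equation}
This also has size $C\eps$, by \eqref{small}. All other terms in $d\E/dt$ are affine in $(\alpha,s)$. By Lemma~\ref{taylor}, the second differential of $G$ is therefore bounded by $C\eps$.

To find the affine part of $G$, fix $\eps$, $t$ and a smooth $(\alpha,s)$. Consider the solution equal to $T_{\sigma\alpha}^{-1}(\psi_a+\sigma s)$ at time $t$, in the frame $\sigma\alpha$. The time derivative of its error at time $t$ is $-\mathrm{Res}+O(\sigma)$ in $H^1$. At all times, $\E$ vanishes to second order at the origin. The chain rule thus gives
\[
G(\sigma\alpha,\sigma s)=-\sigma\,d^2\E(t;0,0)\big[(\alpha,s),(0,\mathrm{Res})\big]+O(\sigma^2).
\]
Hence $G(0,0)=0$, and $\|dG(0,0)\|\le C\eps b_\eps$ by \eqref{res}. Taylor's formula yields
\begin{equation}\label{dE}
\Big|\frac{d\E}{dt}\Big|\le C\eps\big(\mathcal N^2+b_\eps^2\big).
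\end{equation}

The same argument applies to
\[
\int J|s|^2=\int|\psi|^2-2\langle J\psi_a,\varphi\rangle+\int J|\psi_a|^2 ,
\]
which also vanishes to second order at the origin. By mass conservation, and by \eqref{weak} with $J\psi_a$ in place of $Z$, its time derivative has size $C$. This derivative is therefore bounded by $C(\mathcal N^2+b_\eps^2)$.

Finally, $Q(\alpha,s)\ge\frac14\|\nabla s\|_2^2-C\|s\|_2^2-C\|\nabla\alpha\|_2^2$. By \eqref{cubic}, if $C_3$ is large and $\mathcal N$ is small, then
\[
I=\E+C_3\Big(\int J|s|^2+\|\nabla\alpha\|_{\mathcal X}^2+\eps^2\|\alpha\|_2^2\Big)+b_\eps^2
\]
is comparable to $\mathcal N^2+b_\eps^2$ and satisfies $I'\le CI$. A continuity argument gives $\mathcal N(t)\le C_1K$ on $[t_0,t_0+1]$. Integrating \eqref{dE} gives the second bound.
\QED

\subsection{Proof of Proposition~\ref{change}}
Let $\pi=\kappa^{-1}\circ(\kappa+\delta')$ and $h=\delta+\alpha-\alpha\circ\pi$. Then $\pi=\mathrm{id}+h'$ and $T_{\alpha+\delta}=T_hT_\alpha$. Since $\|\nabla\alpha\|_{W^{1,\infty}}\le K$ is small, the definition of $h$ gives the pointwise bound
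\[
|h-\delta|+|\nabla(h-\delta)|\le CK(|\delta|+|\nabla\delta|).
\]
In particular $\|h\|_{\mathcal X}\le CK$. We decompose
\[
s_\delta=T_h(s+R\delta)+\big[T_h\psi_a-\psi_a-Rh\big]+R(h-\delta)+\big[R\delta-T_h(R\delta)\big].
\]
The operator $T_h$ is uniformly bounded on $H^1$. The last three terms are bounded in $H^1$ by $C\|h\|_{W^{1,\infty}}\|h\|_{H^1}$, $CK\|\delta\|_{H^1}$ and $C\|\delta\|_{W^{2,\infty}}\|h\|_{H^1}$ respectively. Each of these is $O(K^2)$, which proves the first estimate.

For $0\le\sigma\le1$, let $\alpha_\sigma=\alpha+\sigma\delta$ and $\varphi=T_{\alpha_\sigma}\psi$. The first estimate gives $\|(\alpha_\sigma,s_{\sigma\delta})\|\le CK$. We have $\partial_\sigma\varphi=-i\delta_0\varphi+\delta'\cdot D_{\alpha_\sigma}\varphi$. On the right side of \eqref{euler}, only $\kappa^{-1}$ depends on $\sigma$. Hence, with $F$ and $J$ computed from $\alpha_\sigma$,
\begin{align*}
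\frac d{d\sigma}\E(t;\alpha_\sigma,s_{\sigma\delta})={}&\int J\Big[\big(F^{-1}\delta'\cdot\nabla\nu\big)|\varphi|^2+\big((F^{-1}\delta'\cdot\nabla)v\big)\cdot\Im(\bar\varphi D_{\alpha_\sigma}\varphi)\Big]\\
&-2\big\langle Z,-i\delta_0\varphi+\delta'\cdot D_{\alpha_\sigma}\varphi\big\rangle-\partial_\alpha\HH(0,\psi_a)\delta .
\end{align*}
For fixed $\delta$, regard the right side as a function of $(\alpha_\sigma,s_{\sigma\delta})$. It vanishes at $(0,0)$, because $d\E(t;0,0)=0$. Its last term is constant. By \eqref{small}, the other terms differ from their values at $(0,0)$ by at most
\[
C\eps\,(\|\delta\|_2+\|\delta\|_\infty)\,\|(\alpha_\sigma,s_{\sigma\delta})\|\le C\eps K^2 .
\]
Integration in $\sigma$ completes the proof.
\QED

\appendix
\section{Stable Crystals for Radial Potentials}\label{app}

\subsection{Construction}
Let $\mathcal L^*$ be $\mathbb Z$, the triangular lattice or the face-centred cubic lattice, for $d=1,2,3$ respectively. Normalize it so that its shortest nonzero vectors have length one, and let $\mathcal G$ be the set of these vectors. All other nonzero vectors have length at least $\sqrt2$.

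In this appendix, functions are periodic for the lattice $\mathcal L=\{x:\ G\cdot x\in2\pi\mathbb Z\ \ \forall G\in\mathcal L^*\}$. Integrals are averages over its Voronoi cell. Let $\mathcal B$ be the closed Voronoi cell of $\mathcal L^*$.

For large $\lambda$, set
\[
V=\lambda\sum_{G\in\mathcal G}(1-\cos G\cdot x).
\]
Then $V\ge c\lambda|x|^2$ on the cell. Let $\phi>0$ be the normalized periodic ground state of $-\frac12\Delta+V$, and let $E_0<E_1$ be the first two eigenvalues. The harmonic approximation at a single nondegenerate well \cite{HS,Simon} gives
\begin{equation}\label{gap}
E_0\le C\sqrt\lambda,\qquad E_1-E_0\ge c\sqrt\lambda .
\end{equation}
The function $\phi$ is even. By symmetry, $\rho_1=\int\phi^2\cos G\cdot x$ does not depend on $G\in\mathcal G$. By \eqref{gap}, $\rho_1\ge\frac12$ for large $\lambda$.

Choose a smooth radial $\chi$ with values in $[0,1]$, equal to $1$ for $|\xi|\le1.1$ and to $0$ for $|\xi|\ge1.2$. For $\Lambda\ge0$, define $w$ by
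\[
\widehat w(\xi)=\int_{\R^d}w(x)e^{-i\xi\cdot x}dx=\chi(\xi)\Big[\Lambda(1-|\xi|^2)^2-\frac\lambda{\rho_1}\Big].
\]
Then $w*\phi^2-V$ is constant, so $\phi$ is a crystal at rest for every $\Lambda$.

The operator $L$ acts separately on real and imaginary parts. On $r=-i\beta_0\phi$, its quadratic form has density $\frac12\phi^2|\nabla\beta_0|^2$. This gives the imaginary part of (H1) and (H2). On the real part, the Bloch transform gives the forms
\[
B_\xi(r)=E_\xi(r)+2\sum_{G\in\mathcal L^*}\widehat w(\xi+G)|n_r(G)|^2,\qquad\xi\in\mathcal B,
\]
where $r$ is periodic and complex valued, and
\[
E_\xi(r)=\int\tfrac12|(\nabla+i\xi)r|^2+(V-E_0)|r|^2\ge0,\qquad n_r(G)=\int e^{-iG\cdot x}\phi\, r .
\]
The form $B_\xi$ is nondecreasing in $\Lambda$.

\begin{lemma}\label{deep}
Let $\lambda$ be large. Suppose that $n_r$ vanishes at $d+1$ affinely independent points of $\mathcal L^*\cap\{|G|\le3\}$. Then $B_\xi(r)\ge c_\lambda\|r\|_{H^1}^2$ for all $\xi\in\mathcal B$ and $\Lambda\ge0$.
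\end{lemma}

\noindent{\bf Proof.}
Write $E=E_\xi(r)$ and $a=n_r(0)$. We have
\[
\|\nabla r\|_2^2+\lambda\||x|r\|_2^2\le C(E+\sqrt\lambda\|r\|_2^2),\qquad\||x|\phi\|_2^2\le C\lambda^{-1/2}.
\]
The gap \eqref{gap} gives $c\sqrt\lambda(\|r\|_2^2-|a|^2)\le E+C\|r\|_2\|\nabla r\|_2$. For large $\lambda$, it follows that $\|r\|_2^2\le2|a|^2+C\lambda^{-1/2}E$. Therefore
\[
\varrho^2:=\Big(\int|x|^2\phi|r|\Big)^2\le C\lambda^{-3/2}E+C\lambda^{-1}|a|^2 .
\]
For $|G|\le3$, Taylor's formula gives $n_r(G)=a-iG\cdot b+O(\varrho)$, with $b=\int x\phi r$. The assumption implies $|a|+|b|\le C\varrho$. Hence $\varrho^2\le C\lambda^{-3/2}E$, and $|n_r(G)|^2\le C\lambda^{-3/2}E$ for $|G|\le3$.

Only these $G$ occur in $B_\xi$, and $\widehat w\ge-2\lambda$. Thus $B_\xi(r)\ge(1-C\lambda^{-1/2})E$. The bounds above also give $\|r\|_{H^1}^2\le C_\lambda E$.
\QED

\subsection{Proof of Theorem~\ref{th2}}
Fix $\lambda$ as in Lemma~\ref{deep}. We use twice the following elementary fact. If a bounded Hermitian form is coercive on the common kernel of finitely many bounded linear forms, it becomes coercive when a large multiple of the sum of their squared moduli is added.

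\emph{Small $\xi$.} Choose independent $G_1,\dots,G_d\in\mathcal G$. For $\beta\in\mathbb C^d$ and $G\in\mathcal G$, we have $n_{\beta\cdot\nabla\phi}(G)=\frac i2\rho_1G\cdot\beta$. So every $r$ decomposes uniquely as $r=\beta\cdot\nabla\phi+e$, with $n_e(G_l)=0$ for all $l$.

At $\xi=0$, the term containing $\Lambda$ is $2\Lambda|n_r(0)|^2$. By Lemma~\ref{deep} and the fact above, $B_0(e)\ge c\|e\|_{H^1}^2$ for some $\Lambda=\Lambda_0$. By translation invariance, $\beta\cdot\nabla\phi$ lies in the kernel of $B_0$. By the symmetry $x\mapsto-x$, the smooth function $B_\xi(\beta\cdot\nabla\phi)$ is even in $\xi$. Hence, for $\Lambda=\Lambda_0$ and small $\xi$,
\[
B_\xi(r)\ge c\|e\|_{H^1}^2-C|\xi|^2|\beta|^2 .
\]
The set $\mathcal G$ is not contained in the union of two linear hyperplanes. Thus $\sum_{\mathcal G}(G\cdot\xi)^2|G\cdot\beta|^2\ge c|\xi|^2|\beta|^2$. Increasing $\Lambda$ by $\Lambda_1$ adds to $B_\xi(r)$ at least
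\[
2\Lambda_1\sum_{G\in\mathcal G}(2G\cdot\xi+|\xi|^2)^2|n_r(G)|^2\ge\Lambda_1|\xi|^2\big(c|\beta|^2-C|\xi|^2|\beta|^2-C\|e\|_2^2\big).
\]
Take $\Lambda_1$ large and then $\xi_0$ small. We obtain
\begin{equation}\label{low}
B_\xi(r)\ge c\big(|\xi|^2|\beta|^2+\|e\|_{H^1}^2\big)\qquad\text{for }|\xi|\le\xi_0,\ \Lambda\ge\Lambda_0+\Lambda_1 .
\end{equation}

\emph{Other $\xi$.} We claim that a point outside $\mathcal L^*$ is at distance less than one from $d+1$ affinely independent points of $\mathcal L^*$. This is clear if it lies in a closed regular simplex with unit edges and vertices in $\mathcal L^*$.

Otherwise $d=3$ and the point lies in the interior of a regular octahedron. Rescale so that the vertices are $\pm e_l$ and the edges have length $\sqrt2$. By symmetry, the point $x$ satisfies $x_1\ge x_2\ge x_3\ge0$ and $x_1+x_2+x_3<1$. Then $|x|^2+2x_3\le x_1+2x_3<1$. So $e_1,e_2,e_3,-e_3$ are at distance less than $\sqrt2$ from $x$, which proves the claim.

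Apply the claim to $-\xi$, for $\xi\in\mathcal B\setminus\{0\}$. At the resulting points $G$, the coefficient of $\Lambda$ in $\widehat w(\xi+G)$ is positive. By Lemma~\ref{deep} and the fact above, $B_\xi$ is coercive for large $\Lambda$. By continuity and compactness, a single $\Lambda\ge\Lambda_0+\Lambda_1$ gives
\begin{equation}\label{high}
B_\xi(r)\ge c\|r\|_{H^1}^2\qquad\text{for }\xi\in\mathcal B,\ |\xi|\ge\xi_0 .
\end{equation}

\emph{Stability.} Inequality \eqref{low} at $\xi=0$ completes the proof of (H1). For (H2), write a real function as $\int_{\mathcal B}e^{i\xi\cdot x}r_\xi\,d\xi$, and let $\beta(\xi)$ be the coefficient in the decomposition of $r_\xi$. Set $\beta'=\Re\int_{|\xi|\le\xi_0}e^{i\xi\cdot x}\beta(\xi)\,d\xi$. Plancherel's identity, \eqref{low} and \eqref{high} give (H2) with this $\beta'$.

\emph{Sign of the potential.} Let $g\ge0$ be a radial Schwartz function with $g\ge1$ on the unit ball, such that $\widehat g\ge0$ is supported in $\{|\xi|\le\frac12\}$. One can take for $\widehat g$ a multiple of the convolution square of a narrow nonnegative bump. Set
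\[
w_1(x)=\sum_{n\ge1}\Big(\sup_{|x'|\ge n-1}|w(x')|\Big)g(x/n).
\]
This is a radial Schwartz function with $w_1\ge|w|$ and $\widehat w_1\ge0$, and $w_1*\phi^2$ is constant. Replacing $w$ by $w+w_1\ge0$ shifts $\omega$ and increases the quadratic form of $L$. Hence $\phi$ remains a stable crystal.

\emph{Superfluid density.} For $b\in\R^d$, the formula for $M$ in Section~\ref{s42} gives
\[
b\cdot\partial_u^2p\,b=\max_f\int\phi^2\big(2b\cdot\nabla f-|\nabla f|^2\big),
\]
where $f$ ranges over real periodic functions. This is positive for $b\ne0$, by Proposition~\ref{hyp}. Thus $b\cdot\rho_sb=\min_f\int\phi^2|b-\nabla f|^2$, the variational expression that goes back to Leggett \cite{Leggett}. It is at least $(\min\phi^2)|b|^2$. Therefore $0<\rho_s<\rho\,\mathbb I$.
\QED

\end{document}
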